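\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{A short proof of the cycle symmetries for discrete-time and continuous-time Markov chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Haldane equality of Jia, Jiang, and Qian says that, among cycles with the same set of states, the one that a Markov chain forms first is independent of the time at which it is formed. We prove it with one involution on finite paths: cut out the cycles, exchange two of them, and put each cycle back where the path first meets it. The proof needs no taboo probabilities, generating functions, or determinants, and it covers continuous time without approximation. It also shows that the equality for two similar cycles holds within an arbitrary family of cycles and for an arbitrary initial distribution. As applications, we recover the fluctuation theorems for circulations and the symmetry of their rate function. \\

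\noindent
\textbf{Keywords}: Haldane equality, loop erasure, involution, fluctuation theorems, large deviations \\
\textbf{Classifications}: 60J10, 60J27, 60C05, 60F10
\end{abstract}

\section{Introduction}
A recurrent Markov chain keeps coming back to states that it has already visited, so its trajectory can be taken apart into cycles. The cycle representation theory \cite{qian1982,jiang2004,kalpazidou2007} describes the chain through these cycles. Its basic quantities are the circulations, the long-run frequencies with which the cycles are formed. A stationary chain is reversible exactly when every cycle has the same circulation as its reversal, which accounts for the use of the theory in nonequilibrium physics and chemistry.

One symmetry between a cycle and its reversal survives far from equilibrium. Qian and Xie \cite{qian2006} and Ge \cite{ge2008} found that in a three-state model of an enzyme, the time needed to complete a turn has the same law whether the turn goes forward or backward. Jia, Jiang, and Qian \cite{jia2016} extended this generalized Haldane equality to denumerable chains and to similar cycles, that is, cycles with the same set of states. If $c_1,\dots,c_r$ are similar, $T^{c_k}$ is the first time that $c_k$ is formed, and $T=\min_kT^{c_k}$, then their main theorem states that
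\begin{equation}\label{intro}
\frac{P(T^{c_k}\leq t,\,T=T^{c_k})}{P(T^{c_l}\leq t,\,T=T^{c_l})}=\frac{\gamma^{c_k}}{\gamma^{c_l}},
\end{equation}
where $\gamma^c$ is the product of the transition probabilities, or rates, along $c$.

The proof in \cite{jia2016} splits the trajectory at its last exits from the states of the cycle. This produces a convolution of taboo probabilities, which a sequence of lemmas shows to be independent of the order of the states. General initial distributions are treated separately, and continuous time is reached by discretization and a limit. The independence of order is a form of an identity for products of Green's functions, familiar from loop-erased random walk \cite[Chapter 9]{lawler2010}. Proving that identity with determinants shortens one step of the argument and leaves the others in place.

In this paper, we prove \eqref{intro} by matching the paths in the numerator with those in the denominator. Write $d*u$ for the path obtained by inserting the cycle $d$ at the first place where the path $u$ meets it. Let $d\mapsto d'$ exchange $c_k$ and $c_l$ and fix all other cycles. The rule
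\begin{equation*}
(d*u)'=d'*u'
\end{equation*}
extends this exchange to an involution on paths, because insertions of disjoint cycles commute. The involution replaces the factor $\gamma^{c_k}$ in the probability of a path by $\gamma^{c_l}$, which gives \eqref{intro}. It preserves the number of visits to each state, which settles continuous time. The argument is given in full in Section \ref{discrete}. It yields Theorems 1--4 of \cite{jia2016} together, and removes from Theorems 2 and 4 there the assumption that the chain starts at a state common to all the cycles.

The ingredients have the following history. Insertion at the first meeting point is the operation that inverts loop erasure in Viennot's bijection between paths and heaps of cycles \cite{viennot1986}; see Helmuth \cite{helmuth2016} for a detailed account. The commutation of disjoint cycles goes back to Cartier and Foata \cite{cartier1969}, and it also underlies Wilson's cycle popping \cite{wilson1996}. Our involution could be extracted from Viennot's bijection, but checking it directly takes a few lines and avoids constructing heaps and characterizing those that come from paths. The closest probabilistic idea is that of Polettini, Falasco, and Esposito \cite{polettini2021}, who obtain a fluctuation relation by flipping the erased copies of a cycle in a trajectory. They describe this partial reversal informally, and treat neither general similar cycles nor forming times. For cycles counted as consecutive patterns, a related reversal is used by Pietzonka, Guioth, and Jack \cite{pietzonka2021}. Our contribution is the short verification of the involution for arbitrary similar cycles and the resulting proof of the Haldane equalities.

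The last two sections, which are not needed for \eqref{intro}, recover the large deviation principle and the fluctuation symmetries of \cite{jia2016} and comment on their physical meaning.

\section{Definitions of cycles and their forming times}
We begin with discrete time. Let $X=(X_n)_{n\geq0}$ be an irreducible and recurrent Markov chain on a denumerable set $\mathbb{S}$, with transition probabilities $p_{ij}$ and any initial distribution. The following notions are those of \cite{jiang2004,jia2016}, phrased for finite paths.

\begin{definition}
A \emph{cycle} $c=(i_1,\dots,i_s)$ is a sequence of $s\geq1$ distinct states, taken up to rotation. Its steps are $i_1\to i_2,\dots,i_s\to i_1$, and its \emph{strength} is $\gamma^c=p_{i_1i_2}\cdots p_{i_si_1}$. Two cycles are \emph{similar} if they have the same set of states, and \emph{disjoint} if they share no state. The members of a family of cycles are always taken to be distinct.
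\end{definition}

\begin{definition}
A \emph{path} with $n\geq0$ steps is any sequence $w=w_0w_1\cdots w_n$ of states; it may have probability zero. Its \emph{derived chain} starts from $Y_0=[w_0]$ and evolves as follows. Let $Y_{m-1}=[y_1,\dots,y_s]$. If $w_m$ is not in this list, then $Y_m=[y_1,\dots,y_s,w_m]$. If $w_m=y_j$, then $Y_m=[y_1,\dots,y_j]$, and $w$ \emph{forms} the cycle $(y_j,\dots,y_s)$ at step $m$. We call $Y_n$ the \emph{remainder} of $w$.
\end{definition}

The remainder is a path from $w_0$ to $w_n$. By induction on $n$, counting with multiplicity,
\begin{equation}\label{count}
\text{the steps of $w$ are those of its remainder and of the cycles it forms,}
\end{equation}
and the same holds with states in place of steps.

\begin{definition}
The \emph{forming time} $T^c$ is the least $n$ such that $X_0\cdots X_n$ forms $c$ at step $n$, and is infinite if there is no such $n$.
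\end{definition}

\begin{lemma}\label{finite}
Almost surely, $T^c<\infty$ if $\gamma^c>0$, and $T^c=\infty$ if $\gamma^c=0$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{count}. For the first, condition on $X_0=i$. The chain makes infinitely many independent and identically distributed excursions from $i$, and each starts with derived chain $[i]$. With positive probability an excursion takes a shortest possible route to a state of $c$ and then goes once around $c$, thereby forming it.
\end{proof}

\section{Generalized Haldane equality for discrete-time Markov chains}\label{discrete}
The following is the main theorem of \cite{jia2016}. We clear denominators so that zero strengths need no convention.

\begin{theorem}\label{main}
Let $c_1,\dots,c_r$ be similar cycles and let $T=\min\{T^{c_1},\dots,T^{c_r}\}$. Then for all $k,l$ and all $n\geq1$, \\
(i) we have
\begin{align}
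\gamma^{c_l}P(T^{c_k}=n,\,T=T^{c_k})&=\gamma^{c_k}P(T^{c_l}=n,\,T=T^{c_l}),\label{haldane}\\
\gamma^{c_l}P(T=T^{c_k})&=\gamma^{c_k}P(T=T^{c_l});\label{total}
\end{align}
(ii) whenever both conditioning events have positive probability,
\begin{equation}\label{conditional}
P(T^{c_k}=n\mid T=T^{c_k})=P(T^{c_l}=n\mid T=T^{c_l}).
\end{equation}
\end{theorem}

The proof uses one operation on paths.

\begin{definition}
Suppose that the path $u=u_0\cdots u_n$ meets the cycle $d$, and let $h$ be the first index for which $u_h$ is a state of $d$. Write $d=(u_h,i_2,\dots,i_s)$. The \emph{insertion} of $d$ into $u$ adds one tour of $d$ at this place:
\begin{equation*}
d*u=u_0\cdots u_h\;i_2\cdots i_s\,u_h\;u_{h+1}\cdots u_n.
\end{equation*}
\end{definition}

Every path $w$ with a repeated state arises in this way. Take $a<b$ with $w_a=w_b$ and $b$ minimal, let $d=(w_a,\dots,w_{b-1})$, and let $u$ be $w$ with $w_{a+1}\cdots w_b$ deleted. Since $w_0,\dots,w_{b-1}$ are distinct, $w=d*u$. We call this the \emph{first cut} of $w$.

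\begin{lemma}\label{insertion}
Let the path $u$ meet the cycle $d$. \\
(i) During the inserted tour, $d*u$ forms only the cycle $d$, and does so at the last step of the tour. At its other steps it forms what $u$ forms at the corresponding steps. It has the same remainder as $u$. \\
(ii) If $u$ also meets a cycle $e$ disjoint from $d$, then $e*(d*u)=d*(e*u)$.
\end{lemma}

\begin{proof}
(i) The only state of $d$ in $Y_h$ is its last entry $u_h$. So the tour appends $i_2,\dots,i_s$, forms $d$, and returns the derived chain to $Y_h$. (ii) Neither tour meets the other cycle, so in either order the two tours are attached at the same two places of $u$.
\end{proof}

Now fix two distinct similar cycles $c$ and $c'$. Let $d\mapsto d'$ be the map on cycles that exchanges these two and fixes all others. Thus $d$ and $d'$ always have the same states. The next lemma is the heart of the proof.

\begin{lemma}\label{involution}
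There is a map $w\mapsto w'$ on paths such that \\
(i) $w'$ has the same remainder as $w$ and, for each cycle $f$, forms $f'$ as many times as $w$ forms $f$; hence, by \eqref{count}, $w$ and $w'$ have the same length, the same endpoints, and the same number of visits to each state; \\
(ii) if $w$ forms $f$ at its last step, then $w'$ forms $f'$ at its last step; \\
(iii) $w''=w$.
\end{lemma}

\begin{proof}
All inductions are on the length of the path. If $w$ has no repeated state, put $w'=w$. Otherwise take the first cut $w=d*u$ and put
\begin{equation*}
w'=d'*u'.
\end{equation*}
By induction $u'$ visits the same states as $u$, so it does meet $d'$, and (i) follows from Lemma \ref{insertion}(i).

For (ii), suppose first that the last step of $w$ lies in the tour of $d$. Then $f=d$ and $u$ has no repeated state, so $u'=u$ and the tour of $d'$ is also inserted at the end. Otherwise $u$ forms $f$ at its last step, and by induction $u'$ forms $f'$ at its last step. The last state of $u'$ has then occurred earlier, so $d'$ is not inserted at the end, and Lemma \ref{insertion}(i) gives (ii).

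For (iii), we show that the defining rule holds for every insertion:
\begin{equation}\label{rule}
(e*u)'=e'*u'\qquad\text{whenever the path $u$ meets the cycle $e$.}
\end{equation}
If $u$ repeats no state before meeting $e$, then $e*u$ is a first cut and \eqref{rule} is the definition. Otherwise, in the first cut $u=d*v$, the tour of $d$ ends before $u$ meets $e$. So $d$ and $e$ are disjoint, and the first cut of $e*u$ is $d*(e*v)$. By induction and Lemma \ref{insertion}(ii),
\begin{equation*}
(e*u)'=d'*(e*v)'=d'*(e'*v')=e'*(d'*v')=e'*u'.
\end{equation*}
This proves \eqref{rule}. Finally, if $w=d*u$, then \eqref{rule} and induction give $w''=d''*u''=d*u=w$.
\end{proof}

\begin{example}
Let $c=(1,2,3)$ and $c'=(1,3,2)$. The path $1243231=(2,4,3)*1231$ is matched with $(2,4,3)*1321=1324321$. The cycle $(2,4,3)$ keeps its orientation but is now entered at $3$. The path $12423531$ is matched with $13532421$. Here $(2,4)$ and $(3,5)$ are formed in the opposite order, which is why (iii) needs the commutation of disjoint cycles.
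\end{example}

Let $p(w)=P(X_0=w_0,\dots,X_n=w_n)$. Suppose that $w$ forms $c$ exactly $a$ times and $c'$ exactly $b$ times. By \eqref{count} and Lemma \ref{involution}(i),
\begin{equation}\label{weight}
p(w)=R\,(\gamma^{c})^a(\gamma^{c'})^b,\qquad p(w')=R\,(\gamma^{c})^b(\gamma^{c'})^a,
\end{equation}
where the common factor $R$ comes from the initial state, the remainder, and the other cycles. The theorem now follows.

\begin{proof}[Proof of Theorem \ref{main}]
Let $k\neq l$, and take $c=c_k$ and $c'=c_l$. Let $A_k$ be the set of $n$-step paths that form $c_k$ at the last step and no cycle of the family earlier, and define $A_l$ likewise. By Lemma \ref{involution}, $w\mapsto w'$ is a bijection from $A_k$ onto $A_l$. For $w\in A_k$, \eqref{weight} holds with $a=1$ and $b=0$, so
\begin{equation*}
\gamma^{c_l}p(w)=\gamma^{c_k}p(w').
\end{equation*}
Summing over $A_k$ gives \eqref{haldane}.

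If all the strengths vanish, then both sides of \eqref{total} and of \eqref{conditional} are zero. Otherwise $T<\infty$ almost surely by Lemma \ref{finite}, and summing \eqref{haldane} over $n$ gives \eqref{total}. Under the hypothesis of (ii), $\gamma^{c_k}$ and $\gamma^{c_l}$ are then positive, and dividing \eqref{haldane} by \eqref{total} gives \eqref{conditional}.
\end{proof}

\begin{corollary}\label{independent}
In Theorem \ref{main}, suppose that some strength is positive. Then the cycle formed at time $T$ is independent of $T$, and
\begin{equation*}
P(T=n,\,T=T^{c_k})=\frac{\gamma^{c_k}}{\gamma^{c_1}+\cdots+\gamma^{c_r}}\,P(T=n).
\end{equation*}
\end{corollary}

\begin{proof}
At most one cycle is formed at each step. Sum \eqref{haldane} over $l$.
\end{proof}

\begin{remark}
The initial distribution enters only through the factor $R$. This avoids a delicate point. The arXiv version of \cite{jia2016} handles a general start by restarting the chain when it first meets the cycles, but a restart can change which cycles are formed. For instance, $0120231$ never forms $(1,2,3)$, whereas $120231$ does.
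\end{remark}

\section{Generalizations of the generalized Haldane equality}
The involution preserves the count of every cycle other than $c_k$ and $c_l$. Hence nothing has to be assumed about the remaining members of the family.

\begin{theorem}\label{general}
Let $c_1,\dots,c_r$ be arbitrary cycles and let $T=\min\{T^{c_1},\dots,T^{c_r}\}$. If $c_k$ and $c_l$ are similar, then (i) and (ii) of Theorem \ref{main} hold for this pair, under every initial distribution.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} used only the similarity of $c_k$ and $c_l$.
\end{proof}

\begin{remark}
Theorem 2 of \cite{jia2016} is the case in which all the cycles pass through one state and the chain starts there. Irreducibility and recurrence were used only in Lemma \ref{finite}, so \eqref{haldane} holds for every denumerable Markov chain.
\end{remark}

\section{Generalized Haldane equalities for continuous-time Markov chains}
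Now let $X=(X_t)_{t\geq0}$ be an irreducible and recurrent, hence non-explosive, chain with rates $q_{ij}$ and holding rates $q_i=\sum_{j\neq i}q_{ij}\in(0,\infty)$. Let $0=\zeta_0<\zeta_1<\cdots$ be its jump times and let $\bar X_n=X_{\zeta_n}$ be its embedded chain. A cycle formed by $\bar X$ at step $n$ is said to be formed by $X$ at time $\zeta_n$, and $T^c$ is the first time at which $c$ is formed. One-state cycles are never formed and are left out. The strength of $c=(i_1,\dots,i_s)$ is now $\gamma^c=q_{i_1i_2}\cdots q_{i_si_1}$.

The next theorem contains Theorems 3 and 4 of \cite{jia2016}.

\begin{theorem}\label{continuous}
Let $c_1,\dots,c_r$ be arbitrary cycles, let $T=\min\{T^{c_1},\dots,T^{c_r}\}$, and let $c_k$ and $c_l$ be similar. Then for every initial distribution and every $t>0$, \\
(i) equation \eqref{total} holds, and
\begin{equation}\label{haldanect}
\gamma^{c_l}P(T^{c_k}\leq t,\,T=T^{c_k})=\gamma^{c_k}P(T^{c_l}\leq t,\,T=T^{c_l});
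\end{equation}
(ii) whenever both conditioning events have positive probability,
\begin{equation*}
P(T^{c_k}\leq t\mid T=T^{c_k})=P(T^{c_l}\leq t\mid T=T^{c_l}).
\end{equation*}
\end{theorem}

We only need to see that the holding times do not disturb \eqref{weight}.

\begin{lemma}\label{holding}
Fix a Borel set $B\subset\mathbb{R}^2$. Then \eqref{weight} holds, with some common factor $R$ and the continuous-time strengths, for
\begin{equation*}
p(w)=P\big(\bar X_0=w_0,\dots,\bar X_n=w_n,\ (\zeta_n,\zeta_{n+1})\in B\big).
\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{weight} to $\bar X$. The strength of $c$ for $\bar X$ is $\gamma^c/\prod_{i\in c}q_i$. The denominator is the same for $c'$, so it can be absorbed into $R$. Given the path $w$, the holding times are independent exponential variables with rates $q_{w_0},\dots,q_{w_n}$. By Lemma \ref{involution}(i), passing to $w'$ permutes the first $n$ rates and keeps the last. So the conditional probability that $(\zeta_n,\zeta_{n+1})\in B$ is also a common factor.
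\end{proof}

\begin{proof}[Proof of Theorem \ref{continuous}]
Use Lemma \ref{holding} with the condition $\zeta_n\leq t$. With $A_k$ as in the proof of Theorem \ref{main}, we again have $\gamma^{c_l}p(w)=\gamma^{c_k}p(w')$ for $w\in A_k$. Summing over $A_k$ and over $n$ gives \eqref{haldanect}. The other assertions follow as before, by applying Lemma \ref{finite} to $\bar X$, letting $t\to\infty$, and dividing.
\end{proof}

For a family of similar cycles, summing \eqref{haldanect} over $l$ gives Corollary \ref{independent} with $T\leq t$ in place of $T=n$.

\section{Large deviations and fluctuations of empirical circulations}
We turn to Theorems 5 and 6 of \cite{jia2016}. The symmetry of the rate function comes directly from the involution. The existence of the rate function is a fact of renewal theory, obtained in \cite{jia2016} from \cite{mariani2012}; see also \cite{zamparo2019}. For completeness we derive it from Cram\'er's theorem by standard arguments. Time may be continuous or discrete.

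\subsection{Preliminaries}
Let $N^c_t$ be the number of times that $c$ is formed during $[0,t]$, where $t>0$ is real. For a family $c_1,\dots,c_r$, put $N_t=(N^{c_1}_t,\dots,N^{c_r}_t)$. The vector of \emph{empirical circulations} is $J_t=N_t/t$. We write $|\cdot|$ for the $\ell^1$ norm and $\mathbf 1=(1,\dots,1)$.

\begin{definition}
The vectors $J_t$ satisfy a \emph{large deviation principle} with good rate function $I:\mathbb{R}^r\to[0,\infty]$ if the sets $\{I\leq b\}$, $b<\infty$, are compact and, for all closed $F$ and open $U$,
\begin{equation*}
\limsup_{t\to\infty}\frac1t\log P(J_t\in F)\leq-\inf_FI,\qquad
\liminf_{t\to\infty}\frac1t\log P(J_t\in U)\geq-\inf_UI.
\end{equation*}
\end{definition}

We use the lower bound in Cram\'er's theorem, which needs no moment assumption \cite[Corollary 6.1.6]{dembo1998}.

\begin{lemma}\label{cramer}
Let $Z_1,Z_2,\dots$ be independent and identically distributed in $\mathbb{R}^m$. For every open set $U$ and every $z\in U$,
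\begin{equation*}
\liminf_{n\to\infty}\frac1n\log P\Big(\frac{Z_1+\cdots+Z_n}{n}\in U\Big)\geq-\sup_{\alpha\in\mathbb{R}^m}\big\{\alpha\cdot z-\log Ee^{\alpha\cdot Z_1}\big\}.
\end{equation*}
\end{lemma}

\subsection{Large deviations of empirical circulations}
\begin{theorem}\label{ldp}
Suppose that $c_1,\dots,c_r$ all pass through a state $i$ and that $X_0=i$. Then $J_t$ satisfies a large deviation principle with a good convex rate function.
\end{theorem}

\begin{remark}\label{reset}
Here the derived chain is $[i]$ whenever a cycle of the family has just been formed. So our counts agree with those of \cite{jia2016}, which are defined by restarting the chain at the forming times.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ldp}]
If all the strengths vanish, then $J_t=0$ and the claim is trivial. Otherwise let $T_n$ be the $n$-th time at which a cycle of the family is formed, let $S_n=N_{T_n}$, and put $T_0=0$, $S_0=0$. By Lemma \ref{finite}, Remark \ref{reset}, and the strong Markov property, $(S_n,T_n)$ is a random walk. Its first increment $(\xi,T)$ consists of a unit coordinate vector and a time in $(0,\infty)$. Define
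\begin{equation*}
M(\lambda,\theta)=Ee^{\lambda\cdot\xi-\theta T},\qquad
I(x)=\sup\{\lambda\cdot x-\theta:\ \lambda\in\mathbb{R}^r,\ \theta\in\mathbb{R},\ M(\lambda,\theta)<1\}.
\end{equation*}
Then $I$ is convex and lower semicontinuous. Taking $\lambda\leq0$ and $\theta>0$ shows that $I\geq0$ and that $I=\infty$ outside $[0,\infty)^r$. Fix $\theta_0>0$ with $M(\mathbf 1,\theta_0)<1$. Then $I(x)\geq|x|-\theta_0$, so $I$ is good.

\emph{Upper bound.} Let $M(\lambda,\theta)<1$. Then $Ee^{-\theta T}<\infty$, so $C=\sup_{s\geq0}e^{-\theta s}P(T>s)$ is finite. Splitting according to $T_n\leq t<T_{n+1}$ gives
\begin{equation*}
Ee^{\lambda\cdot N_t-\theta t}\leq C\sum_{n\geq0}Ee^{\lambda\cdot S_n-\theta T_n}=\frac{C}{1-M(\lambda,\theta)}.
\end{equation*}
Hence, for each real $b$,
\begin{equation}\label{chernoff}
P(\lambda\cdot J_t-\theta>b)=O(e^{-bt}).
\end{equation}
Let $F$ be closed and $b<\inf_FI$. The open half-spaces $\{\lambda\cdot x-\theta>b\}$ with $M(\lambda,\theta)<1$ cover $F\cap[0,\infty)^r$. The one given by $(\mathbf 1,\theta_0)$ leaves only a compact part uncovered, so finitely many suffice. Now \eqref{chernoff} gives the upper bound.

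\emph{Lower bound.} Let $U$ be open and let $x\in U$ satisfy $I(x)<\infty$. Suppose first that $a=|x|>0$. Since $\mathbf 1\cdot\xi=1$, we have $M(\lambda-s\mathbf 1,\theta)<1$ whenever $s>\log M(\lambda,\theta)$. Therefore
\begin{equation*}
\lambda\cdot x-\theta-a\log M(\lambda,\theta)\leq I(x)\qquad\text{for all }\lambda,\theta.
\end{equation*}
Fix $0<\delta<1/2$, put $n=\lfloor(1-\delta)at\rfloor$, and let $G_t$ be the event that $|aS_n/n-x|<\delta$ and $|aT_n/n-1|<\delta$. Lemma \ref{cramer} at the point $(x/a,1/a)$ gives $\liminf t^{-1}\log P(G_t)\geq-I(x)$. For large $t$, on $G_t$,
\begin{equation*}
(1-2\delta)t\leq T_n\leq t,\qquad |S_n/t-x|\leq(2+a)\delta.
\end{equation*}
The number of cycles of the family formed during $(T_n,T_n+2\delta t]$ is independent of $G_t$ and has the law of $|N_{2\delta t}|$. By \eqref{chernoff}, it is at most $2(\theta_0+1)\delta t$ with probability tending to one. So for large $t$ we have $|J_t-x|\leq(4+a+2\theta_0)\delta$ with probability at least $P(G_t)/2$. Choosing $\delta$ small gives
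\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac1t\log P(J_t\in U)\geq-I(x).
\end{equation}
If $x=0$, choose $L<\infty$ such that $D=\{T\leq L\}$ has positive probability, and put $z=E(\xi\mid D)/E(T\mid D)\neq0$. Jensen's inequality gives $I(z)\leq-\log P(D)/E(T\mid D)<\infty$. Apply \eqref{lower} at $\varepsilon z\in U$, use $I(\varepsilon z)\leq(1-\varepsilon)I(0)+\varepsilon I(z)$, and let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Circulation fluctuations for Markov chains}
Part (i) of the next theorem is proved in \cite{jia2016} for a chain started at a state common to all the cycles. Relations of this kind for general chains are stated in \cite{polettini2021} and \cite[Section 4.2]{jiang2022}.

\begin{theorem}\label{symmetry}
Let the cycles $c_1,\dots,c_r$ and the initial distribution be arbitrary. Suppose that $c_k$ and $c_l$ are similar and have positive strengths. Put $\rho=\log(\gamma^{c_k}/\gamma^{c_l})$, and let $\hat x$ denote the vector $x$ with coordinates $k$ and $l$ exchanged. Then \\
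(i) for all $t>0$ and $m\in\mathbb{Z}^r$,
\begin{equation*}
P(N_t=m)=e^{\rho(m_k-m_l)}P(N_t=\hat m);
\end{equation*}
(ii) if $J_t$ satisfies a large deviation principle with good rate function $I$, as it does in Theorem \ref{ldp}, then
\begin{equation*}
I(x)=I(\hat x)-\rho(x_k-x_l),\qquad x\in\mathbb{R}^r.
\end{equation*}
\end{theorem}

\begin{proof}
(i) The involution matches the paths with count vector $m$ with those with count vector $\hat m$. Sum \eqref{weight} over these paths. In discrete time use paths with $\lfloor t\rfloor$ steps. In continuous time use paths of all lengths $n$, and Lemma \ref{holding} with the condition $\zeta_n\leq t<\zeta_{n+1}$.

(ii) By (i), for every $\delta>0$,
\begin{equation*}
P(|J_t-x|\leq\delta)\geq e^{t\rho(x_k-x_l)-t|\rho|\delta}P(|J_t-\hat x|<\delta).
\end{equation*}
Apply the large deviation upper bound on the left and the lower bound on the right, and let $\delta\downarrow0$. Since $I$ is lower semicontinuous, $I(x)\leq I(\hat x)-\rho(x_k-x_l)$. Exchanging $x$ and $\hat x$ gives equality.
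\end{proof}

\section{Applications in natural sciences}
\subsection{Applications in nonequilibrium statistical physics}
Let $c-$ be the cycle $c$ traversed backward. The entropy produced along $c$ per unit time is the product of the net circulation $K^c_t=(N^c_t-N^{c-}_t)/t$ and the affinity $\rho^c=\log(\gamma^c/\gamma^{c-})$. Since $c$ and $c-$ are similar, Theorem \ref{symmetry} gives the transient, integral, and Gallavotti--Cohen-type fluctuation theorems of \cite{jia2016}.

\begin{corollary}
Let $c_1,c_1-,\dots,c_r,c_r-$ be distinct cycles of positive strength. Put $K_t=(K^{c_1}_t,\dots,K^{c_r}_t)$, and let $x^{(k)}$ be $x$ with the sign of its $k$-th coordinate changed. For every initial distribution,
\begin{equation*}
P(K_t=x)=e^{t\rho^{c_k}x_k}P(K_t=x^{(k)}),\qquad Ee^{-t\sum_k\rho^{c_k}K^{c_k}_t}=1.
\end{equation*}
If the chain starts at a state common to all the cycles, then $K_t$ satisfies a large deviation principle with a good rate function $I_K$, and $I_K(x)=I_K(x^{(k)})-\rho^{c_k}x_k$.
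\end{corollary}

\begin{proof}
For the first identity, sum Theorem \ref{symmetry}(i) over the counts of the $2r$ cycles with the given differences. Using it for each $k$ in turn gives $e^{-t\sum_k\rho^{c_k}x_k}P(K_t=x)=P(K_t=-x)$, and summing over $x$ gives the second. The large deviation principle passes from Theorem \ref{ldp} to $K_t$, which is a continuous function of the empirical circulations. The symmetry of $I_K$ follows from the first identity as in Theorem \ref{symmetry}(ii).
\end{proof}

\subsection{Applications in biochemistry}
In the enzyme models of \cite{qian2006,ge2008,jia2016}, a cycle $c$ converts a substrate into a product and $c-$ converts it back. Suppose that several such reactions compete and that we wait for the first conversion. By Theorem \ref{continuous}, the waiting time has the same law given that this conversion is $c$ as given that it is $c-$. The enzyme need not start in its free state, and the competing reactions need not share a state. Lemma \ref{involution} explains why: forward and backward histories come in pairs that visit every state of the enzyme equally often.

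\end{document}
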